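# Upper densities of morphic, pushdown and automatic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell proved that the upper density of an automatic set is a computable rational number. We extend his theorem to all morphic sequences, where the value is a computable algebraic number, as he conjectured. We determine exactly which lower and upper densities occur. We also answer his question about unambiguous context-free sets: their upper densities can be transcendental, even for deterministic one-turn automata, and algebraicity is undecidable. Finally, comparing the upper density of an automatic set with a rational number is PSPACE-complete.

## 1. Introduction

For $S\subseteq\mathbb N$, let $\underline d(S)$ and $\overline d(S)$ be the lower and upper limits of $|S\cap[0,N)|/N$.

### Previous results

Cobham [9] proved that the density of an automatic set is rational if it exists. Bell [4] proved that $\limsup \frac1N\sum_{n<N}h(n)$ is a computable rational number for every automatic sequence $h$ with values in $\mathbb Q_{\ge0}$. He also determined the possible pairs $(\underline d,\overline d)$ for automatic sets. Adamczewski, Drmota and Müllner [1, Appendix B] extended rationality to automatic sequences along the primes.

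For morphic sequences, a letter frequency is algebraic *if it exists* [2, Theorem 8.4.5]; this is also the result recorded in the recent paper [5]. Saari [19] gave a criterion for existence, and Bell [3] showed that logarithmic frequencies always exist. Lustig and Uyanik [14] studied frequencies in the iterates $\sigma^n(b)$ of reducible substitutions.

In [4, §6], Bell conjectured that upper and lower densities of morphic sets are algebraic. He also asked whether this holds for sets whose base-$k$ expansions form an unambiguous context-free language. For such sets the density is algebraic if it exists, and the transcendental examples derived from Kemp's work [12] are inherently ambiguous. To my knowledge, both problems have remained open.

### New results

Let $\sigma:A^*\to A^*$ be a morphism, possibly erasing, such that $\sigma(a)$ begins with $a$ and $|\sigma^n(a)|\to\infty$. Let $x=x_0x_1\cdots=\lim\sigma^n(a)$. We assume that every letter of $A$ occurs in $x$. A *morphic set* is a set $\{n:h(x_n)=1\}$ with $h:A\to\{0,1\}$.

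The *growth rate* $\lambda\ge1$ of $\sigma$ is the spectral radius of its incidence matrix $M=(|\sigma(b)|_c)_{b,c\in A}$. Put
$$\mathbb F_\lambda=\bigcap_{p\ge1}\mathbb Q(\lambda^p).$$

**Theorem A.**

1. From $\sigma$ and $a$ one can compute a finite set $\mathcal V\subset\mathbb F_\lambda^A$ such that, for every $h:A\to\mathbb R$,
$$\limsup_{N\to\infty}\frac1N\sum_{n<N}h(x_n)=\max_{v\in\mathcal V}v\cdot h .$$
In particular, for rational $h$, the upper and lower limits are computable elements of $\mathbb F_\lambda$.
2. The pairs $(\underline d,\overline d)$ of morphic sets are exactly $(0,0)$, $(1,1)$, and the pairs of algebraic numbers $0<\alpha\le\beta<1$. For each growth rate $\lambda>1$, every such pair in $\mathbb F_\lambda$ is attained by a morphism whose growth rate is a power of $\lambda$.

The $k$-automatic sequences are the codings of fixed points of $k$-uniform morphisms [9]. For these $\mathbb F_\lambda=\mathbb Q$, so part 1 contains Bell's main theorem. Geometrically, it says that the convex hull of the limit points of the letter-frequency vectors is a computable polytope.

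Call $S$ a *one-turn set in base $k$* if its base-$k$ expansions are accepted by a real-time deterministic pushdown automaton that never pushes after its first pop. Such a language is unambiguous context-free. All our automata read the most significant digit first.

**Theorem B.** Fix $k\ge2$.

1. There are powers $K,R$ of $k$ and a one-turn set $S$ in base $k$ with the transcendental upper density
$$\overline d(S)=\frac12+\frac1{2K}\sum_{j\ge1}R^{-j!}.$$
2. Given an automaton for a one-turn set $S$, it is undecidable whether $\overline d(S)$ is rational, whether it is algebraic, and whether it exceeds $1/2$.

Complementation gives the corresponding results for lower densities.

For a finite automaton with $d$ states, Bell's algorithm enumerates pairs of words of total length up to $(2d+1)a$, where $a$ is a common period that can itself be superpolynomial in $d$. We improve the algorithm and determine the complexity of the problem.

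**Theorem C.** Fix $k\ge2$. Let a $k$-automatic sequence be given by a deterministic automaton with $d$ states and rational outputs. Let $\gamma$ be the upper limit of its averages.

1. Given also $\rho\in\mathbb Q$, deciding $\gamma\ge\rho$ and deciding $\gamma=\rho$ are PSPACE-complete. Hardness holds for outputs in $\{0,1\}$ and $\rho=1/2$.
2. Let $p$ be the least common multiple of the periods of the closed strongly connected components. Then $\gamma$ is computable in time polynomial in $p$ and the input size, and $p\le\exp(O(\sqrt{d\log d}))$.

## 2. Ratios of discounted sums

Consider a finite directed multigraph with vertex set $V$, in which every vertex has an outgoing edge. Each edge has weights $m(e)\in\mathbb R$ and $\ell(e)\ge0$. A nonempty set of edges, all with $\ell(e)>0$, is declared *initial*.

An infinite path $\pi=e_1e_2\cdots$ is *admissible* if $e_1$ is initial. For a fixed $\lambda>1$, put
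$$H(\pi)=\sum_{i\ge1}\lambda^{-i}m(e_i),\qquad L(\pi)=\sum_{i\ge1}\lambda^{-i}\ell(e_i).$$
A *short lasso* is an admissible path $e_1\cdots e_s(e_{s+1}\cdots e_t)^\omega$ with $1\le s<t\le|V|+1$.

The next lemma is the classical stationary-policy argument of discounted dynamic programming [18]. It replaces the pumping argument of [4].

**Lemma 1.** The maximum of $H/L$ over admissible paths exists and is attained at a short lasso.

*Proof.* The admissible paths form a compact space on which $H/L$ is continuous. Let $\gamma$ be the maximum. Let $U(b)$ be the maximum of $H-\gamma L$ over all infinite paths from the vertex $b$. Then
$$U(b)=\lambda^{-1}\max_{e:b\to c}\bigl(m(e)-\gamma\ell(e)+U(c)\bigr).$$
Choose a maximizing edge at each vertex. Iterating this identity shows that the path of chosen edges from $b$ attains $U(b)$.

Take an admissible path with $H-\gamma L=0$. Keep its first edge and follow chosen edges afterwards. The new path is a short lasso with $H-\gamma L\ge0$. ∎

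## 3. Morphic sequences

### 3.1. Proof of Theorem A(1)

By the Perron–Frobenius theorem, applied to the irreducible diagonal blocks of $M$, every eigenvalue of modulus $\lambda$ is $\lambda$ times a root of unity of order at most $|A|$. Let $p$ be any positive multiple of $|A|!$. Replace $\sigma,M,\lambda$ by their $p$-th powers. This leaves $x$ unchanged and makes $\lambda$ the only eigenvalue of maximal modulus.

Let $e+1$ be the size of the largest Jordan block for $\lambda$. Let $E$ be the spectral projection onto the generalized eigenspace of $\lambda$, and put $c_n=\binom ne\lambda^{n-e}$. Then
$$M^n/c_n\longrightarrow P:=(M-\lambda I)^eE .$$
The matrix $P$ is nonzero and nonnegative, satisfies $MP=\lambda P$, and is computable by linear algebra over $\mathbb Q(\lambda)$.

Let $\mathbf p(w)$ be the row vector of letter counts of a word $w$, and extend $h$ additively to words. Define
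$$\phi(w)=\mathbf p(w)P,\qquad \ell(w)=\phi(w)\cdot\mathbf 1,\qquad m(w)=\phi(w)\cdot h .$$
Then
$$\phi(\sigma(w))=\lambda\phi(w),\qquad \frac{|\sigma^n(w)|}{c_n}\to\ell(w),\qquad \frac{h(\sigma^n(w))}{c_n}\to m(w).\tag{1}$$
Some letter $b$ has $\ell(b)>0$, and $b$ occurs in some $\sigma^j(a)$. Hence $\ell(a)>0$.

Let $\gamma$ be the upper limit in Theorem A.

**Lemma 2.** If $\lambda=1$, the averages converge to $m(a)/\ell(a)$. If $\lambda>1$, then
$$\gamma=\sup\{m(w)/\ell(w): w\text{ a nonempty prefix of }x\}.$$

*Proof.* If $v=v'v''$ with $v'$ nonempty, then
$$\left|\frac{h(v)}{|v|}-\frac{h(v')}{|v'|}\right|\le2\|h\|_\infty\frac{|v''|}{|v|}.\tag{2}$$
If $\lambda=1$, then $|\sigma^{n+1}(a)|/|\sigma^n(a)|\to1$, so (1) and (2) give the first assertion.

Let $\lambda>1$, and call the supremum $\gamma'$. If $w$ is a prefix of $x$, so is every $\sigma^n(w)$. Thus (1) gives $\gamma\ge\gamma'$.

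For the reverse inequality, fix $j$. Given a long prefix $v$, choose $n$ with $|\sigma^{n+j}(a)|\le|v|<|\sigma^{n+j+1}(a)|$. Let $w$ be the longest prefix of $\sigma^{j+1}(a)$ with $|\sigma^n(w)|\le|v|$. Then $w$ is nonempty, and $v=\sigma^n(w)v''$ with $|v''|<\max_b|\sigma^n(b)|$. Only finitely many $w$ occur, so (1) and (2) give
$$\gamma\le\gamma'+2\|h\|_\infty\frac{\max_b\ell(b)}{\lambda^j\ell(a)}.$$
Let $j\to\infty$. ∎

If $\lambda=1$, take $\mathcal V=\{\phi(a)/\ell(a)\}$. Assume from now on that $\lambda>1$.

A letter $b$ with $\ell(b)=0$ has $\phi(b)=0$, and by (1) its image consists of letters of the same kind. Deleting these letters therefore turns $\sigma$ into a morphism $\tau$ on $A_+=\{b:\ell(b)>0\}$, and turns $x$ into $\lim\tau^n(a)$. We have $\phi(\tau(w))=\lambda\phi(w)$. In particular, $\tau$ is nonerasing and $|\tau(a)|\ge2$. The deletion does not change the supremum in Lemma 2.

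We use the prefix graph of Dumont and Thomas [11]. Its vertex set is $A_+$. For each factorization $\tau(b)=wcw'$ with $c$ a letter, it has an edge $b\to c$ with label $w$ and weights $m(w),\ell(w)$. The initial edges are the edges from $a$ with nonempty label. Their labels begin with $a$.

By induction on $n$, the proper prefixes of $\tau^n(b)$ are exactly the words
$$w=\tau^{n-1}(w_1)\tau^{n-2}(w_2)\cdots w_n,$$
where $w_1,\dots,w_n$ label a path from $b$. For such a word,
$$\phi(w)=\lambda^n\sum_{i\le n}\lambda^{-i}\phi(w_i).$$
When $b=a$, the label $w_1$ is nonempty exactly when $|w|\ge|\tau^{n-1}(a)|$.

Every vertex has an outgoing edge with empty label. So the ratios in Lemma 2 are exactly the values of $H/L$ on admissible paths whose labels are eventually empty. These paths are dense among all admissible paths. Hence
$$\gamma=\max_{\pi\text{ admissible}}H(\pi)/L(\pi).\tag{3}$$

For each short lasso, with labels $w_1,w_2,\dots$, form the vector
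$$\frac{\sum_i\lambda^{-i}\phi(w_i)}{\sum_i\lambda^{-i}\ell(w_i)}.$$
Summing geometric series shows that it is a computable element of $\mathbb Q(\lambda)^A$. These finitely many vectors do not depend on $h$. By (3) and Lemma 1, they satisfy the formula in Theorem A(1).

Finally, return to the original $\lambda$. For every multiple $p$ of $|A|!$ we have found a finite set $\mathcal V_p\subset\mathbb Q(\lambda^p)^A$ satisfying that formula. The formula determines the convex hull of $\mathcal V_p$, so this polytope is independent of $p$. Its vertices belong to every $\mathcal V_p$, and hence to $\mathbb F_\lambda^A$. Let $\mathcal V$ be the set of vertices. It is computable from $\mathcal V_{|A|!}$ by linear programming over a real number field. For lower limits, replace $h$ by $-h$. ∎

### 3.2. Proof of Theorem A(2)

**Necessity.** Algebraicity follows from part 1. Suppose that $h$ takes values in $\{0,1\}$ and the lower density is $0$. If $\lambda=1$, the density exists. If $\lambda>1$, then (3), applied to $-h$, gives an admissible path with $H=0$. Its first label contains $a$, so $m(a)=0$. By (1), $m$ vanishes on every prefix of $x$. Lemma 2 now shows that the upper density is $0$. By complementation, upper density $1$ forces lower density $1$.

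**Sufficiency.** The pairs $(0,0)$ and $(1,1)$ are trivial. It is enough to prove the following.

> (∗) Let $B$ be a primitive nonnegative integer matrix with spectral radius $\lambda>1$. Every pair $0<\alpha\le\beta<1$ in $\mathbb Q(\lambda)$ is attained by a morphism whose growth rate is a power of $\lambda$.

Indeed, every real number field is generated by a Pisot number [20, Chapter I], and every Pisot number is the spectral radius of such a matrix [13]. Also, if $\lambda>1$ is the growth rate of a morphism, then some $\lambda^p$ is the spectral radius of a primitive diagonal block of $M^p$, and $\mathbb F_\lambda\subseteq\mathbb Q(\lambda^p)$.

To prove (∗), index $B$ by an alphabet $C$. Put $\mathbf r=\lim\lambda^{-n}B^n\mathbf 1$, a positive eigenvector with entries in $\mathbb Q(\lambda)$. For $w\in C^*$ put $\mu(w)=\mathbf p(w)\mathbf r$.

*Claim.* For positive $t_1,\dots,t_s\in\mathbb Q(\lambda)$, there are words $w_i\in C^*$ and $c>0$ with $\mu(w_i)=ct_i$ for all $i$.

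The rational span of the entries of $\mathbf r$ is nonzero and stable under multiplication by $\lambda$, so it equals $\mathbb Q(\lambda)$. Thus $c_0t_i=z_i\mathbf r$ for some integer $c_0>0$ and integer row vectors $z_i$. Since $z_i\mathbf r>0$, the vectors $\lambda^{-n}z_iB^n$ converge to a positive left eigenvector. For one sufficiently large $n$, every $z_iB^n$ is therefore the letter-count vector of a word $w_i$. Then $\mu(w_i)=\lambda^nc_0t_i$, proving the claim.

Take $q$ large, with $B^q>0$, and put $\Lambda=\lambda^q$. Choose a morphism $\tau$ with incidence matrix $B^q$ such that $\tau(a)$ begins with $a$ for some $a\in C$. Then $|\tau^n(w)|\sim\Lambda^n\mu(w)$ for nonempty $w$.

Let $C_0,C_1$ be disjoint copies of $C$, and write $w^{(i)}$ for the copy of $w$ in $C_i^*$. In both constructions below, $\sigma$ acts as $\tau$ on each copy, and $h$ is the indicator function of $C_1$. The growth rate is $\Lambda$.

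*Case $\alpha=\beta$.* Choose $w_0,w_1$ with $\mu(w_0):\mu(w_1)=(1-\alpha):\alpha$. Use the alphabet $C\sqcup C_0\sqcup C_1$, the starting letter $a$, and
$$\sigma(b)=\tau(b)\,w_0^{(0)}w_1^{(1)}\qquad(b\in C).$$
For $b\in C$, the number of letters of $C_i$ in $\sigma^n(b)$ is
$$\sum_{j<n}|\tau^j(b)|\,|\tau^{n-1-j}(w_i)|\sim n\Lambda^{n-1}\mu(b)\mu(w_i).$$
All other letter counts in images of letters under $\sigma^n$ are $O(\Lambda^n)$. So for every nonempty prefix $w$ of the fixed point, the average of $h$ on $\sigma^n(w)$ tends to $\alpha$. Lemma 2, applied to $\pm h$, shows that the density is $\alpha$.

*Case $\alpha<\beta$.* Put $\rho=\dfrac{\beta(1-\alpha)}{\alpha(1-\beta)}>1$, and take $q$ so large that $\Lambda>\rho$. Choose elements
$$1=y_0<y_1=\rho<y_2<\dots<y_s=\Lambda$$
of $\mathbb Q(\lambda)$ with $y_i/y_{i-1}\le\rho$. By the claim, there are words with
$$\mu(v_i)=c\alpha(y_i-y_{i-1}),\qquad \mu(w_i)=c(1-\alpha)(y_i-y_{i-1}).$$
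Add a starting letter $a'$ to $C_0\sqcup C_1$, and set
$$\sigma(a')=a'u,\qquad u=v_1^{(1)}w_1^{(0)}\cdots v_s^{(1)}w_s^{(0)}.$$
The fixed point is $a'u\sigma(u)\sigma^2(u)\cdots$.

The prefix ending with the block $\sigma^n(w_i^{(0)})$ has length $\sim c\Lambda^ny_i$ and $h$-sum $\sim c\Lambda^n\alpha y_i$. Its average tends to $\alpha$. At the end of the block $\sigma^n(v_i^{(1)})$, the average tends to
$$\frac{\alpha y_i}{(1-\alpha)y_{i-1}+\alpha y_i}\in(\alpha,\beta],$$
and this equals $\beta$ for $i=1$. The running average is monotone within each block. Hence the lower and upper densities are $\alpha$ and $\beta$. ∎

## 4. Sets defined by verdicts

The remaining constructions use the following scheme. An automaton reads a prefix of the expansion of $N$ and reaches a *verdict* $\theta\in\mathbb Q\cap[-1,1]$. It then accepts if and only if $N\in E_\theta$, where $E_\theta$ is a fixed periodic set of density $(1+\theta)/2$. We take $E_1=\mathbb N$, $E_{-1}=\emptyset$ and $E_0=2\mathbb N$.

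For finitely many verdicts, membership in the sets $E_\theta$ can be tracked in the finite control. Inputs that have a leading zero, or end before a verdict is reached, are rejected.

The *cylinder* of a base-$k$ word $u_0\cdots u_j$ with $u_0\ne0$ is the interval of numbers in $[1,k)$ whose expansion begins $u_0.u_1\cdots u_j$.

**Lemma 3.** Let $\mathcal U$ be a prefix-free set of words whose cylinders cover almost all of $[1,k)$. For $u\in\mathcal U$, let $\theta_n(u)$ be verdicts that are periodic in $n$, with a period independent of $u$. Suppose that an integer $N\in[k^n,k^{n+1})$ whose expansion begins with $u$ lies in $S$ exactly when $N\in E_{\theta_n(u)}$.

Let $\psi_n$ equal $\theta_n(u)$ on the cylinder of $u$. If $J=\int_1^k\psi_n$ is independent of $n$, then
$$2\overline d(S)-1=\max_n\max_{1\le y\le k}\frac{G_n(y)}y,\qquad\text{where } G_n(y)=\frac J{k-1}+\int_1^y\psi_n .$$

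*Proof.* Put $\chi=2\cdot\mathbf 1_S-1$. Given $\varepsilon>0$, finitely many cylinders cover all of $[1,k)$ except finitely many intervals of total length less than $\varepsilon$. Counting in the periodic sets attached to these cylinders gives, uniformly in $y\in[1,k]$,
$$\Bigl|\sum_{k^n\le N<yk^n}\chi(N)-k^n\int_1^y\psi_n\Bigr|\le2\varepsilon k^n+O_\varepsilon(1).$$
So the error is $o(k^n)$. Adding the ranges $[k^j,k^{j+1})$ for $j<n$ gives
$$\sum_{N<yk^n}\chi(N)=k^nG_n(y)+o(k^n),$$
again uniformly. The functions $G_n$ are continuous and periodic in $n$, and the formula follows. ∎

## 5. Pushdown automata

A function $r:\Gamma^*\to\mathbb Z$ is a *rational series* if
$$r(c_1\cdots c_n)=\mathbf uM_{c_1}\cdots M_{c_n}\mathbf v$$
for integer matrices $M_c$ and integer vectors $\mathbf u,\mathbf v$. By adding a coordinate, we may assume $\mathbf u=(1,0,\dots,0)$.

We use the following standard facts [6]. Letter counts and indicators of regular languages are rational series. The class is effectively closed under integer linear combinations, pointwise products, concatenation (Cauchy) products, the shifts $w\mapsto r(wc)$, and extension by zero to a larger alphabet.

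For $R>1$, put
$$\Phi_r(c_1\cdots c_n)=\sum_{t=1}^nR^{-t}r(c_1\cdots c_t).$$

### 5.1. Encoding an optimization problem as an upper density

**Proposition 4.** Given $k\ge2$ and a rational series $r$, one can compute a power $K$ of $k$ and a number $R_0$ with the following property. For every power $R\ge R_0$ of $k$, one can construct a one-turn set $S$ in base $k$ with
$$\overline d(S)=\frac12+\frac1{2K}\sup_{w\in\Gamma^*}\Phi_r(w).$$

We will make the function $G$ of Lemma 3 equal to $y\,\Phi_r(w)/K$ at the endpoints of an interval coding $w$. The factor $y$ cancels the denominator in that lemma.

*Proof.* Write $\Phi=\Phi_r$.

**Step 1: the intervals.** Let $g=|\Gamma|$, and choose a power $K>2g$ of $k$. Identify $\Gamma$ with the subset $\{1,3,\dots,2g-1\}$ of $\Delta=\{0,\dots,K-1\}$.

Define a rational series $\nu$ on $\Delta^*$ by $\nu(\epsilon)=1$ and $\nu(vi)=K\nu(v)+i$. Put
$$I_v=K^{-|v|}\,[\nu(v),\nu(v)+1]\subseteq[1,2].$$
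For $w\in\Gamma^n$ and $0\le i\le K$, put $y_{w,i}=K^{-n-1}(K\nu(w)+i)$. Thus $I_{wi}=[y_{w,i},y_{w,i+1}]$ for $i\in\Delta$.

If $i\in\{c,c+1\}$ for some $c\in\Gamma$, set $w[i]=wc$ and $r_i(w)=r(wc)$. Otherwise set $w[i]=w$ and $r_i(w)=0$. Then $w[0]=w[K]=w$, and
$$\Phi(w[i])=\Phi(w)+R^{-n-1}r_i(w).$$

Extend $r$ to a function $\tilde r$ on $\Delta^*$ by
$$\tilde r(wi)=(K\nu(w)+i+1)\,r_{i+1}(w)-(K\nu(w)+i)\,r_i(w)\qquad(w\in\Gamma^*,\ i\in\Delta\setminus\Gamma),$$
and by zero on all remaining words. This is a rational series, and it does not depend on $R$. Put $\tilde\Phi=\Phi_{\tilde r}$. For all $w\in\Gamma^*$ and $i\in\Delta$,
$$y_{w,i+1}\Phi(w[i+1])-y_{w,i}\Phi(w[i])=|I_{wi}|\,\tilde\Phi(wi).\tag{4}$$
For $i\in\Gamma$ this holds because $w[i]=w[i+1]=wi$. For $i\notin\Gamma$ it follows from the definition of $\tilde r$.

**Step 2: the automaton.** We simulate a matrix product by a random process, in the spirit of Turakainen [22], using input digits as the source of randomness.

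Represent $\tilde r$ by matrices $M_i$ and a vector $\mathbf v$, with $\mathbf u=(1,0,\dots,0)$. Let $Z$ consist of the zero vector, the standard basis vectors and their negatives. Choose $R_0\ge2$ with $\|M_i(\mathbf v+z)\|_1\le R_0$ for all $i\in\Delta$ and $z\in Z$. For $R\ge R_0$ we can write
$$M_i(\mathbf v+z)=\sum_{j=0}^{R-1}f(i,z,j)\qquad\text{with all }f(i,z,j)\in Z .$$
Digits in base $K$ or $R$ are blocks of base-$k$ digits, which the finite control can buffer. The automaton acts as follows.

1. Read the leading base-$k$ digit. If it is not $1$, give verdict $0$.
2. Read and push base-$K$ digits, up to and including the first digit outside $\Gamma$.
3. Read one more base-$K$ digit. If it is $0$, give verdict $-1$. If it is $K-1$, give verdict $1$. If it is $1$, go to stage 4. Otherwise give verdict $0$.
4. Set $z=0$. Repeatedly read a base-$R$ digit $j$, pop a symbol $i$, and replace $z$ by $f(i,z,j)$. When all pushed symbols have been popped, give the first coordinate of $z$ as the verdict.

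The first pushed symbol is marked, so the end of stage 4 can be detected. The automaton is deterministic, real-time and one-turn. It reaches a verdict on almost every infinite expansion. Let $\psi$ be the verdict function; it does not depend on $n$.

Suppose stage 4 starts with stack $v=v_1\cdots v_n$, with $v_n$ on top, and reads independent uniform digits. Popping $i$ replaces the expectation $\mathbb Ez$ by $R^{-1}M_i(\mathbf v+\mathbb Ez)$. The final expectation is therefore $\sum_{t\le n}R^{-t}M_{v_1}\cdots M_{v_t}\mathbf v$, and the mean verdict is $\tilde\Phi(v)$. This calculation applies to every $v\in\Delta^*$, so $|\tilde\Phi|\le1$.

Call $I_v$ a *gap* if $v\in\Gamma^*(\Delta\setminus\Gamma)$. The verdicts $\pm1$ of stage 3 cancel, so every gap satisfies
$$K\int_{I_v}\psi=|I_v|\,\tilde\Phi(v).\tag{5}$$

**Step 3: values at the endpoints.** For $w\in\Gamma^*$, put $\eta(w)=K\int_{I_w}\psi-|I_w|\Phi(w)$. Summing (4) over $i$ and using (5) gives
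$$\eta(w)=\sum_{c\in\Gamma}\eta(wc).$$
Since $|\eta(w)|\le(K+1)|I_w|$, iteration gives $|\eta(w)|\le(K+1)(g/K)^j$ for all $j$. Hence $\eta=0$, and (5) also holds for $v\in\Gamma^*$.

Taking $v=\epsilon$ shows that $J=0$. So the function in Lemma 3 is $G(y)=\int_1^y\psi$, and it vanishes on $[2,k]$. We claim that
$$KG(y_{w,i})=y_{w,i}\,\Phi(w[i])\qquad(w\in\Gamma^*,\ 0\le i\le K).\tag{6}$$
This holds for $w=\epsilon$ and $i=0$. By (4) and (5), it passes from $(w,i)$ to $(w,i+1)$. For $c\in\Gamma$, the statement for $(wc,0)$ is the same as the statement for $(w,c)$. Induction proves (6).

**Step 4: values inside a gap.** We show that on each gap, $G$ lies on or below its chord. Translate and rescale both axes by the same factor, so that the gap is $[0,K]$ and $G$ becomes a $1$-Lipschitz function $F$ with $F(0)=0$. Then $F(K)=\mu\in[-1,1]$, where $\mu$ is the mean verdict of stage 4.

By stage 3, $F$ has slope $-1$ on $[0,1]$ and slope $1$ on $[K-1,K]$. It therefore lies on or below the chord on these intervals. Moreover, $F(1)=-1$, and $F=\mu-1$ on $[2,K-1]$. The Lipschitz bound now gives $F\le\min(0,\mu)$ on $[1,K-1]$, which is again at most the chord.

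Let $s=\sup_w\Phi(w)\ge\Phi(\epsilon)=0$. By (6), $KG(y)\le sy$ at the endpoints of every gap, and hence throughout every gap. The union of the gaps is dense in $[1,2]$, so the inequality holds on all of $[1,k]$. By (6) with $i=0$, every $\Phi(w)$ is a value of $KG(y)/y$. Thus $\max G(y)/y=s/K$, and Lemma 3 finishes the proof. ∎

### 5.2. A series with a transcendental optimum

On $\{\mathsf a,\mathsf b\}^*$, define a "deadline" $D$ and a reward $r_*$ by
$$D(\epsilon)=1,\qquad D(v\mathsf a)=D(v),\qquad D(v\mathsf b)=(|v|+1)(|v|_{\mathsf b}+2),$$
$$r_*(\epsilon)=r_*(v\mathsf a)=0,\qquad r_*(v\mathsf b)=1+2\bigl(|v|+1-D(v)\bigr).$$
Appending a letter acts by an integer matrix on the vector
$$\bigl(1,\ |v|,\ |v|_{\mathsf b},\ |v|\,|v|_{\mathsf b},\ D(v),\ r_*(v)\bigr).$$
Hence $r_*$ is a rational series.

**Lemma 5.** For $R\ge5$, we have $\sup_v\Phi_{r_*}(v)=\xi_R:=\sum_{j\ge1}R^{-j!}$.

*Proof.* The rewards grow at most polynomially, so $\Phi_{r_*}$ extends to infinite words. Appending $\mathsf a^\omega$ to a finite word does not change its value.

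Let $z$ be the infinite word with $\mathsf b$ exactly at the positions $j!$, $j\ge1$. By induction, the deadline of each prefix of $z$ is the position of the next $\mathsf b$. So each $\mathsf b$ earns reward $1$, and the values of the prefixes of $z$ tend to $\xi_R$.

Let $z'$ be an infinite word that first differs from $z$ at position $n$. The deadline of their common prefix is at least $n$.

- If it equals $n$, then at position $n$ the word $z$ earns $1$ and $z'$ earns $0$.
- If it exceeds $n$, then $z$ earns $0$ and $z'$ earns at most $-1$.

All later deadlines of $z'$ are at least $n$, so its reward at position $n+i$ is at most $1+2i$. The rewards of $z$ are nonnegative. Therefore
$$\Phi_{r_*}(z')-\xi_R\le R^{-n}\Bigl(-1+\sum_{i\ge1}(1+2i)5^{-i}\Bigr)=-\frac{R^{-n}}8<0 .\qquad∎$$

### 5.3. Proof of Theorem B

Part 1 follows from Proposition 4 and Lemma 5. The number $\xi_R$ is transcendental by Liouville's theorem.

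For part 2, we use Matiyasevich's theorem [16]: it is undecidable whether a polynomial $F\in\mathbb Z[X_1,\dots,X_s]$ has a zero in $\mathbb N^s$. (For related undecidable discounted optimization problems, see [15].)

Let $X$ be an alphabet of $s$ new letters. For $u\in X^*$, let $F(u)$ be the value of $F$ at the letter counts of $u$. Define a series on the alphabet $X\cup\{\#,\mathsf a,\mathsf b\}$ by
$$r(u\#)=-F(u)^2,\qquad r(u\#v)=r_*(v)\qquad(u\in X^*,\ v\in\{\mathsf a,\mathsf b\}^+),$$
and by zero elsewhere. By the closure properties, $r$ is a rational series computable from $F$. Take a power $R\ge\max(R_0,5)$ of $k$. For $v\in\{\mathsf a,\mathsf b\}^*$,
$$\Phi_r(u\#v)=R^{-|u|-1}\bigl(-F(u)^2+\Phi_{r_*}(v)\bigr).$$
Every other word has value $0$, or has the same value as one of its prefixes of this form.

Since $0<\xi_R<1$, we get $\sup\Phi_r=0$ if $F$ has no zero. Otherwise $\sup\Phi_r=R^{-t-1}\xi_R$, where $t$ is the least coordinate sum of a zero. The set given by Proposition 4 thus has upper density $1/2$ in the first case, and a transcendental upper density greater than $1/2$ in the second. All three undecidability statements follow. ∎

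## 6. Complexity for automatic sequences

### 6.1. Upper bounds

Let the automaton have state set $Q$, transition function $\delta$, initial state $q_0$ and output vector $h\in\mathbb Q^Q$. After adding one transient state, we may assume $\delta(q_0,0)=q_0$; we still write $d=|Q|$. Let $\Pi$ be the stochastic matrix
$$\Pi(q,q')=\tfrac1k\,\#\{c:\delta(q,c)=q'\}.$$

For a closed component $C$ of period $p_C$, let $h_C$ equal $h$ on $C$ and zero elsewhere. By the convergence theorem for finite Markov chains, $\Pi^{np_C+j}h_C$ converges as $n\to\infty$. Its limit is the projection of $\Pi^jh_C$ onto $\ker(\Pi^{p_C}-I)$ along $\operatorname{im}(\Pi^{p_C}-I)$. There are $\sum_Cp_C\le d$ such limits, each computable in polynomial time. The part of $h$ supported on transient states contributes zero in the limit.

It follows that the vectors
$$u_j=\lim_{n\to\infty}\Pi^{np+j}h\qquad(j\in\mathbb Z/p\mathbb Z)$$
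exist and have a common denominator $D$ computable in polynomial time. Each $u_j$ is computable in polynomial time from $j$ in binary. The bound on $p$ in Theorem C is Landau's bound for the least common multiple of positive integers with sum at most $d$.

Form a graph on $Q\times\mathbb Z/p\mathbb Z$. For each digit $z$, it has an edge $(q,j)\to(\delta(q,z),j-1)$ with weights
$$\ell=z,\qquad m=\sum_{c<z}u_{j-1}(\delta(q,c)).$$
The initial edges are those leaving a vertex $(q_0,j)$ with $z\ne0$. Take $\lambda=k$.

If $N$ has digits $z_1\cdots z_n$, the sum of the first $N$ terms of the sequence is
$$\sum_{i=1}^nk^{n-i}\sum_{c<z_i}(\Pi^{n-i}h)\bigl(\delta(q_0,z_1\cdots z_{i-1}c)\bigr)=k^n\bigl(H(\pi)+o(1)\bigr).$$
Here $\pi$ is the path from $(q_0,n)$ with digits $z_1\cdots z_n00\cdots$, and the error is uniform in the digits. Also $N=k^nL(\pi)$. Conversely, every admissible path from $(q_0,j)$ is a limit of such paths with $n\equiv j\pmod p$ and $n\to\infty$. Hence $\gamma=\max H/L$.

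**Proof of Theorem C(2).** On a short lasso, $H$ and $L$ have the common denominator $Dk^s(k^{t-s}-1)$, and $L\le1$. By Lemma 1, the denominator of $\gamma$ is therefore at most $Y=Dk^{dp+1}$.

Let $\gamma_n$ be the maximum of $H/L$ over admissible paths whose digits vanish after position $n$. Since $|m(e)|\le\|h\|_\infty\ell(e)$ and $L\ge1/k$, the estimate used in (2) gives
$$0\le\gamma-\gamma_n\le2\|h\|_\infty k^{1-n}.$$
For rational $\rho$, we can test $\gamma_n\ge\rho$ by maximizing $H-\rho L$ with $n$ steps of dynamic programming. Bisection thus approximates $\gamma$ to within $1/(4Y^2)$ in time polynomial in $p$ and the input size. Continued fractions then recover $\gamma$ exactly. ∎

**Membership in PSPACE.** We track a rescaled partial sum, as is usual for discounted-sum automata [7]. Enlarge $D$ so that $D\rho\in\mathbb Z$. The weights $\omega(e)=D(m(e)-\rho\ell(e))$ are then integers, bounded in absolute value by a computable integer $W$ of polynomial bit length.

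Along a path, set $g_0=0$ and $g_i=kg_{i-1}+\omega(e_i)$. Then
$$|k^iD(H-\rho L)-g_i|\le W .$$
So $H-\rho L$ is positive if $g_i$ first leaves $[-W,W]$ upwards, negative if it first leaves downwards, and zero if it never leaves.

The conditions $\gamma>\rho$ and $\gamma\ge\rho$ are therefore questions about reaching an upward exit, or a cycle, in a graph of triples $(q,j,g)$ with $|g|\le W$. Its vertices have polynomial bit length, and its edges are computable in polynomial time. By Savitch's theorem, both conditions are in PSPACE. Hence so is $\gamma=\rho$.

### 6.2. Clocked graphs

A *clocked graph* is a finite directed multigraph with a start vertex and two outgoing edges at each vertex. Each edge $e$ has a modulus $m_e$, written in unary, and a set $T_e\subseteq\mathbb Z/m_e\mathbb Z$. This is a directed version of the edge-periodic graphs studied, for example, in [17].

A *run* consists of an integer $c$ and an infinite path $e_1e_2\cdots$ from the start vertex with $c+i\in T_{e_i}$ for all $i$.

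**Lemma 6.** Deciding whether a clocked graph has a run is PSPACE-hard.

The proof combines counting modulo small primes [21], computation in rounds with little memory [8], and approximate Chinese remaindering [10].

*Proof.* It is PSPACE-hard [21] to decide the truth of
$$\exists X_n\forall X_{n-1}\cdots\exists X_2\forall X_1\ \varphi,$$
where $n$ is even and $\varphi$ is in conjunctive normal form.

Let $p_1,\dots,p_n$ be the first $n$ primes that are at least $5$, and put $P_i=p_1\cdots p_i$. Write each $t\in[0,P_n)$ as $t=\sum_i d_iP_{i-1}$ with $0\le d_i<p_i$.

Consider the ordered tree of height $n$ in which a node of height $i$ has $p_i$ children. Number its leaves from left to right, starting at $0$. Give leaf $t$ the value $\varphi(d_1\bmod2,\dots,d_n\bmod2)$, and give each internal node the NAND of its children. Since $\neg\forall\neg\forall=\exists\forall$, the value of the root is the truth value of the formula.

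**Step 1: digits from residues.** We compute any $d_i$ in polynomial time and logarithmic working space, with access to $t$ only through queries "is $t\equiv b\pmod{p_j}$?".

Put $\vartheta_i=(t\bmod P_i)/P_i$, and precompute $a_{ij}=(P_i/p_j)^{-1}\bmod p_j$. By the Chinese remainder theorem,
$$\vartheta_i\equiv\sum_{j\le i}\frac{a_{ij}\,(t\bmod p_j)}{p_j}\pmod1 .$$
Round each term down to a multiple of $1/(4np_i)$ and add modulo $1$. The result $\tilde\vartheta_i$ is within $1/(4p_i)$ of $\vartheta_i$ modulo $1$. For $i\ge2$,
$$p_i\vartheta_i=d_i+\vartheta_{i-1},\qquad 0\le\vartheta_{i-1}-d_{i-1}/p_{i-1}<1/5 .$$
Since $1/4+1/5<1/2$, the digit $d_i$ is the nearest integer to $p_i\tilde\vartheta_i-d_{i-1}/p_{i-1}$, reduced modulo $p_i$. Starting from $d_1=t\bmod p_1$, we obtain the digits successively, storing only the previous one.

**Step 2: evaluation in rounds.** Rounds $t=0,1,\dots$ share a register $s\in\{0,\dots,n\}$, initially $0$. In round $t$, do nothing if one of $d_1,\dots,d_s$ is nonzero. Otherwise proceed as follows.

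- Set $i=0$, and let $b$ be the value of leaf $t$.
- While $i<n$ and ($b=0$ or $d_{i+1}=p_{i+1}-1$), replace $(i,b)$ by $(i+1,1-b)$.
- If $i=n$, halt with output $b$. Otherwise set $s=i$.

The invariant is that, whenever a leaf is evaluated, all left siblings of the leaf and of its ancestors have value $1$. Given this, $b$ is the value of the ancestor of height $i$ throughout the loop. If the loop stops with $i<n$, that ancestor has value $1$ and has a next sibling. The next leaf evaluated is the first leaf of this sibling, so the invariant is preserved.

The procedure therefore outputs the value of the root in some round $t<P_n$. By Step 1, recomputing digits when needed, each round takes polynomial time and logarithmic space.

**Step 3: the graph.** Pad each round to exactly $T$ steps, where $T$ is a polynomially bounded power of $2$. The vertices are the polynomially many configurations of the procedure. A configuration includes the step number $\nu\in\{1,\dots,T\}$, but not $t$.

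Precede the initial configuration by a path of $n$ edges, whose $j$-th edge has modulus $p_j$ and set $\{j\}$. This forces $c\equiv0\pmod{P_n}$. Step $\nu$ of round $t$ is then edge number $n+tT+\nu$.

For a query "$t\equiv b\pmod{p_j}$" at step $\nu$, give the yes-edge the set $\{n+bT+\nu\}$ modulo $p_j$, and give the no-edge its complement. Since $T$ is invertible modulo $p_j$, exactly the correct edge is available. Every other step uses an edge that is always available.

Output $1$ leads to a loop that is always available. Output $0$ leads to a vertex with no available edge. Add edges that are never available to make all outdegrees equal to two. The resulting graph has a run exactly when the formula is true. ∎

### 6.3. Hardness in Theorem C(1)

Fix $K=k^s\ge6$. Given a clocked graph, define an automaton with verdicts as follows.

If the leading base-$k$ digit is not $1$, the verdict is $0$. Otherwise read a base-$K$ digit. If it is $1$, the verdict is $-(k-1)/(K-1)$. If it is at least $2$, the verdict is $0$. If it is $0$, enter the start vertex of the graph.

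At a vertex with outgoing edges $e^0,e^1$, read a base-$K$ digit $z$.

- If $z=3j+1$ with $j\in\{0,1\}$, follow $e^j$.
- If $z=3j$ or $z=3j+2$ with $j\in\{0,1\}$, let $b$ be the number of remaining base-$k$ digits. If $-\lfloor b/s\rfloor\in T_{e^j}$, the verdict is $1$ or $-1$, respectively. Otherwise it is $0$.
- If $z\ge6$, the verdict is $0$.

It suffices to count $b$ modulo $s\,m_{e^j}$ and to track $N$ modulo $2(K-1)$. So this is a deterministic finite automaton, constructible in polynomial time. Let $S$ be the set it accepts.

Suppose $N\in[k^n,k^{n+1})$. At the $i$-th step in the graph, $b=n-s(i+1)$. The test therefore reads $c+i\in T_{e^j}$, where $c=1-\lfloor n/s\rfloor$.

Within the cylinder of any finite graph path, the verdicts for $3j$ and $3j+2$ cancel in pairs, so $\psi_n$ has integral zero there. Thus Lemma 3 applies, with
$$J=-\frac{k-1}{K(K-1)},\qquad G_n(1)=-\frac1{K(K-1)}=-\sum_{i\ge1}K^{-i-1}.$$
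On $[1+1/K,k]$ we have $G_n\le G_n(1)<0$.

Now consider the $i$-th graph step inside $[1,1+1/K]$. On the subinterval for the digit $3j$, the function $G_n$ rises by $K^{-i-1}$ if $c+i\in T_{e^j}$, and is constant otherwise. It takes equal values at the two ends of the subinterval for $3j+1$. It returns to its earlier value on the subinterval for $3j+2$. Consequently,
$$\max_{1\le y\le1+1/K}G_n(y)=-\min_{e_1e_2\cdots}\ \sum_{i:\ c+i\notin T_{e_i}}K^{-i-1},$$
where the minimum is over infinite paths from the start vertex and is attained by compactness.

This quantity is at most zero, with equality exactly when there is a run with this value of $c$. As $n$ varies, $c$ takes every residue modulo the least common multiple of the $m_e$. By Lemma 3, $\overline d(S)\le1/2$, with equality exactly when the clocked graph has a run. Lemma 6 completes the proof of Theorem C. ∎
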